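# A short proof of local existence for the two-phase Muskat problem with non-graph interfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Córdoba, Córdoba and Gancedo proved local existence for the periodic Muskat problem with jumps in both density and viscosity. Their initial curves lie in $H^k$, $k\ge3$, and satisfy the arc-chord and Rayleigh–Taylor conditions. We give a short, self-contained proof, valid for every real $k>5/2$ and every regular initial parametrization. The only estimate needed for the Birkhoff–Rott kernel comes from summing a finite geometric series.

## 1. Introduction

### The equations

Identify $\mathbb R^2$ with $\mathbb C$, so that $x\cdot y=\operatorname{Re}(\bar xy)$. Let $\mathbb T=\mathbb R/2\pi\mathbb Z$, and write $\langle f\rangle$ for the mean of $f$ over $\mathbb T$.

A *curve* is a map $z:\mathbb R\to\mathbb C$ such that $z(\alpha)-\alpha$ is $2\pi$-periodic. We write $z\in H^k$ if $z-\alpha\in H^k(\mathbb T)$. A curve is *embedded* if $z_\alpha$ never vanishes and $z:\mathbb T\to\mathbb C/2\pi\mathbb Z$ is injective. For $C^1$ curves this is equivalent to the arc-chord condition $\|\mathcal F(z)\|_{L^\infty}<\infty$ of [CCG].

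Let $\mu^j,\rho^j$ be the viscosities and densities, with fluid 2 below fluid 1. Let $\kappa$ be the permeability and $\mathrm g$ the gravity, and put
$$A=\frac{\mu^2-\mu^1}{\mu^2+\mu^1}\in[-1,1],\qquad R=\kappa\mathrm g\,\frac{\rho^2-\rho^1}{\mu^2+\mu^1}.$$
The Muskat system, as derived in [CCG, §2], couples the curve $z$, the real vorticity amplitude $\varpi$ and the Birkhoff–Rott velocity $V=BR(z,\varpi)$:
$$\overline{V(\alpha)}=\frac1{4\pi i}\,PV\!\int_{\mathbb T}\varpi(\beta)\cot\frac{z(\alpha)-z(\beta)}2\,d\beta,\tag{1}$$
$$\varpi=-2(AV+iR)\cdot z_\alpha,\tag{2}$$
$$z_t=V+cz_\alpha,\qquad c(\alpha)=\int_{-\pi}^\alpha(\langle q\rangle-q)\,d\beta,\qquad q=\frac{V_\alpha\cdot z_\alpha}{|z_\alpha|^2}.\tag{3}$$
Let $\tau=z_\alpha/|z_\alpha|$ and $\nu=i\tau$. By Darcy's law, the Rayleigh–Taylor function $\sigma=-(\nabla p^2-\nabla p^1)\cdot z_\alpha^\perp$ is
$$\sigma=\frac{\mu^1+\mu^2}{\kappa}\,|z_\alpha|\,\chi,\qquad \chi=(AV+iR)\cdot\nu .$$
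Lemma 5 below shows that $z$ determines $\varpi$, and hence $V$, $c$ and $\sigma$.

**Theorem 1.** *Let $k>5/2$ be real, and let $z_0\in H^k$ be an embedded curve with $\sigma>0$. Then there are $T>0$ and a solution of (1)–(3) with $z(0)=z_0$ and*
$$z\in C([0,T];H^k)\cap C^1([0,T];H^{k-1}),\qquad \varpi\in C([0,T];H^{k-1}).$$
*The curve remains embedded, with $\sigma>0$. If $|\partial_\alpha z_0|$ is constant, then $|z_\alpha|$ depends only on $t$.*

For $k\ge3$ this is Theorem 1.1 of [CCG], with one necessary correction. The solution class is printed there as $C^1([0,T];H^k)$. Since the equation is of first order, this asks for one derivative too many.

**Proposition 2.** *Let $z_0$ be as in Theorem 1, with $|\partial_\alpha z_0|$ constant (the normalization used in [CCG]). A solution in $C^1([0,T];H^k)$ exists for some $T>0$ if and only if $z_0\in H^{k+1}$. Whenever $R>0$, there are such data $z_0$ that do not lie in $H^{k+1}$.*

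For these data, then, Theorem 1 with $k+1$ in place of $k$ gives the printed conclusion in every case where it is true.

### Previous work

For parametrized curves, Ambrose [A2] proved short-time well-posedness by energy estimates in the tangent-angle variables of Hou, Lowengrub and Shelley [HLS]; see also [A3]. The $H^3$ theorem is due to [CCG], a paper of 66 pages. Its proof bounds the inverse of the operator in (2) using conformal maps, Hopf's lemma and Harnack's inequality. It then estimates three derivatives of (1) term by term, derives evolution inequalities for the arc-chord constant and for $\min\sigma$, and removes two regularizations.

For graphs, rougher data can be treated. Results are known in $H^2$ [CGS, M], in all subcritical Sobolev spaces [NP, MP], and in the critical spaces $B^{1+1/p}_{p,1}(\mathbb R)$ [AMW]. The large-data results in [M, NP, MP, AMW] use paradifferential calculus, or multilinear singular integrals together with abstract parabolic theory. They do not cover curves that overhang.

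### What is new

We keep two known ideas. The first is to reduce the problem to a parabolic equation for the tangent angle, by comparing (1) with the Hilbert transform [HLS, A1, A2]. The second is the classical Green's identity argument for the injectivity of (2), also used in [CCG]. The simplification comes from three further points.

1. We treat the regular part of the kernel as a single element of the Banach algebra $H^{k-1/2}(\mathbb T^2)$. This puts every remainder in exactly the space that the dissipation absorbs. Higher derivatives of the kernel are never expanded.
2. We apply the energy estimate to the distance from a smooth approximation of the data. The approximate solutions then stay in a small ball of the top norm, so mere *continuity* of the coefficients suffices. We need no quantitative bound for the inverse operator, and no evolution inequality for the arc-chord constant or for $\sigma$.
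3. Our unknown is $\log z_\alpha$ modulo constants. This removes the periodicity constraint on the curve, so the plain Galerkin method applies, for any initial parametrization.

### Notation and standard tools

Put $\|f\|_s^2=\sum_n\max(1,|n|)^{2s}|\hat f(n)|^2$ and $(f,g)=\operatorname{Re}\langle\bar fg\rangle$. Let
$$Hf(\alpha)=\frac1{2\pi}PV\!\int_{\mathbb T}f(\beta)\cot\frac{\alpha-\beta}2\,d\beta,\qquad \Lambda=H\partial_\alpha .$$
These operators have symbols $-i\operatorname{sgn}n$ and $|n|$. Throughout, $m=k-1>3/2$.

Besides the Fredholm alternative and the theorems of Peano and Arzelà–Ascoli, we use the following textbook facts.

* For $s>d/2$, the space $H^s(\mathbb T^d)\subset C^0$ is a Banach algebra on which smooth functions act continuously by composition. Multiplication $H^s\times H^{s'}\to H^{s'}$ is bounded for $|s'|\le s$.
* *Umlaufsatz.* The tangent of a positively oriented regular $C^1$ Jordan curve has winding number one.
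* *Jump relations* [K, Ch. 6]. Consider a single layer potential with kernel $\frac1{2\pi}\log|x-y|$ and Hölder density $\gamma$ on a $C^2$ curve. It is continuous, and is $C^1$ up to the curve from each side. Its normal derivatives equal the principal value $\pm\gamma/2$, with $+$ on the side into which the normal points.
* *Friedrichs' lemma.* Let $J_\varepsilon$ be a standard mollifier, $g\in C^1$ and $h\in L^2$. Then $\|[J_\varepsilon,g]h_\alpha\|_0\le C\|g\|_{C^1}\|h\|_0$, and the left side tends to $0$ as $\varepsilon\to0$.

## 2. The kernel

Define the divided difference
$$Dg(\alpha,\beta)=\frac{g(\alpha)-g(\beta)}{e^{i\alpha}-e^{i\beta}}.$$
As a function of two variables it loses only half a derivative. The computation is the one behind Douglas' formula for the $H^{1/2}$ norm.

**Lemma 3.** *For $s>0$, the map $D:H^{s+1/2}(\mathbb T)\to H^s(\mathbb T^2)$ is bounded.*

*Proof.* For $n\ne0$ we have
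$$D(e^{in\alpha})=\operatorname{sgn}(n)\sum_{j+l=n-1}e^{ij\alpha+il\beta},$$
where $j,l\ge0$ if $n>0$, and $j,l<0$ if $n<0$. The sum has $|n|$ terms, all with $|j|,|l|\le|n|$. Different values of $n$ give disjoint sets of frequencies. Hence $\|Dg\|^2_{H^s(\mathbb T^2)}\le C\sum|n|^{2s+1}|\hat g(n)|^2$. ∎

By Cauchy–Schwarz in the Fourier variables, an integral operator with kernel in $H^s(\mathbb T^2)$ maps $L^2$ to $H^s$, with norm controlled by that of the kernel. The commutator $[H,g]$ has kernel $\frac1{2\pi i}(e^{i\alpha}+e^{i\beta})Dg$. Therefore
$$\|[H,g]f\|_{m-1/2}\le C\|g\|_m\|f\|_0.\tag{4}$$

Now let $z\in H^{m+1}$ be a curve, put $h=z-\alpha$, and set
$$Q(\alpha,\beta)=\frac{\sin\frac{z(\alpha)-z(\beta)}2}{\sin\frac{\alpha-\beta}2}=e^{-i(h(\alpha)+h(\beta))/2}\,D(e^{iz}),\qquad Q(\alpha,\alpha)=z_\alpha(\alpha).$$

**Lemma 4.** *The embedded curves form an open subset of $H^{m+1}$. For such a curve, $z_\alpha$ has a periodic logarithm, and $Q$ has a logarithm $L\in H^{m+1/2}(\mathbb T^2)$. Modulo constants, $L$ depends continuously on $z$.*

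*Proof.* By Lemma 3 and the algebra property, $z\mapsto Q$ is continuous into $H^{m+1/2}(\mathbb T^2)\subset C^0$. The curve is embedded exactly when $Q$ has no zeros, which is an open condition.

In that case $\zeta=e^{iz}$ is a regular Jordan curve winding once around $0$. By the Umlaufsatz, $\zeta_\alpha=i\zeta z_\alpha$ also winds once, so $z_\alpha$ has winding number zero. Since $Q$ is symmetric, its winding number along the diagonal is twice its winding number in either variable. All these numbers therefore vanish, and $Q$ has a continuous logarithm $L$ on $\mathbb T^2$.

Locally $L$ is a smooth function of $Q$, so $L\in H^{m+1/2}$. For a nearby curve take $\tilde L=L+\log(\tilde Q/Q)$, which gives the continuity. ∎

It follows that
$$Sf(\alpha)=\frac1\pi\int_{\mathbb T}L(\alpha,\beta)f(\beta)\,d\beta\quad\text{is bounded from }L^2\text{ to }H^{m+1/2}.\tag{5}$$
We use only $\partial_\alpha S$ and $S\partial_\alpha$, which do not see the additive constant in $L$. We may thus regard $S$ as depending continuously on $z$ in operator norm.

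Differentiating $L=\log Q$ in each variable gives
$$z_\alpha(\alpha)\cot\tfrac{z(\alpha)-z(\beta)}2=\cot\tfrac{\alpha-\beta}2+2\partial_\alpha L,\qquad z_\alpha(\beta)\cot\tfrac{z(\alpha)-z(\beta)}2=\cot\tfrac{\alpha-\beta}2-2\partial_\beta L.$$
Write $\varpi=|z_\alpha|\gamma$, so that $\varpi/z_\alpha=\bar\tau\gamma$. Insert each identity into (1), integrating by parts in the second case. We obtain
$$2iz_\alpha\bar V=H\varpi+\partial_\alpha S\varpi\qquad(\varpi\in L^2),\tag{6}$$
$$2i\bar V=H(\bar\tau\gamma)+S\partial_\alpha(\bar\tau\gamma)\qquad(\varpi\in H^1).\tag{7}$$

## 3. The vorticity

**Lemma 5.** *For each embedded $z\in H^{m+1}$, equations (1)–(2) have a unique solution $\varpi\in L^2$. The maps $z\mapsto\varpi,\gamma,V,\chi,c$ are continuous from $H^{m+1}$ to $H^m$.*

*Proof. Uniqueness.* Suppose that $\varpi\in L^2$ solves the homogeneous equation $\varpi=-2AV\cdot z_\alpha$. By (6), $\varpi=-A\,\partial_\alpha\operatorname{Im}S\varpi$. Thus $\varpi$ has mean zero and lies in $H^{m-1/2}$, so it is Hölder continuous.

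Let $\Omega^\pm$ be the two sides of the curve $\Gamma$ in the cylinder $\mathbb C/2\pi\mathbb Z$, with $\nu$ pointing into $\Omega^+$. The function
$$\Psi(x)=\frac1{2\pi}\int_{\mathbb T}\varpi(\beta)\log\Big|\sin\frac{x-z(\beta)}2\Big|\,d\beta$$
is continuous, and harmonic off $\Gamma$. Since $\langle\varpi\rangle=0$, it is bounded and its gradient decays exponentially at both ends of the cylinder. Near the singularity its kernel differs from the planar one by a smooth function. The jump relations therefore give $\partial_\nu\Psi^\pm=-V\cdot\tau\pm\gamma/2$, and Green's identity gives
$$E^\pm:=\int_{\Omega^\pm}|\nabla\Psi|^2=\int_\Gamma\Psi\,(\pm V\cdot\tau-\gamma/2)\,ds.$$
Consequently
$$(1-A)E^++(1+A)E^-=-\int_\Gamma\Psi\,(\gamma+2AV\cdot\tau)\,ds=0.$$
As $|A|\le1$, one of $E^\pm$ vanishes, so $\Psi$ is constant on $\Gamma$. We have $\int_\Gamma\gamma\,ds=0$, and $\int_\Gamma V\cdot\tau\,ds=0$ by (6). Hence both $E^\pm$ vanish, and $\gamma=\partial_\nu\Psi^+-\partial_\nu\Psi^-=0$.

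*Existence and continuity.* Since $H\gamma$ is real, (7) turns (2) into
$$(I+AK)\gamma=-2R\operatorname{Im}\tau,\qquad K\gamma=\operatorname{Im}\big(\tau[H,\bar\tau]\gamma+\tau S\partial_\alpha(\bar\tau\gamma)\big).$$
By the algebra property and (5), $K$ is bounded on real-valued $H^m$ and depends continuously on $z$.

It is also compact. Indeed, $S\partial_\alpha$ maps $H^m$ into $H^{m+1/2}$. Moreover, $[H,\bar\tau]$ is the limit, in operator norm on $H^m$, of commutators of $H$ with trigonometric polynomials, and these have finite rank.

By uniqueness and the Fredholm alternative, $I+AK$ is invertible. Inversion is continuous, so $\gamma\in H^m$ depends continuously on $z$. The remaining claims follow from (7) and the definitions. ∎

## 4. The equation for $\log z_\alpha$

Let $H^m_0$ be the space of complex $H^m$ functions with mean zero. For $u=\ell+i\theta\in H_0^m$ with $\langle e^u\rangle\ne0$, the formula
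$$z_\alpha=e^u/\langle e^u\rangle\tag{8}$$
defines a curve $z\in H^{m+1}$ up to translation. Translations do not affect $\gamma,V,\chi$ or $c$. Up to additive constants, $\ell$ is $\log|z_\alpha|$ and $\theta$ is the tangent angle. In particular $\tau_\alpha=\theta_\alpha\nu$.

Let $\mathcal O^m\subset H_0^m$ be the set of such $u$ for which $z$ is embedded. By Lemma 4 this set is open, and every embedded curve in $H^{m+1}$ arises from it. Modulo constants, (3) becomes $u_t=F(u)$, where
$$F(u)=\frac{(V+cz_\alpha)_\alpha}{z_\alpha}.$$
By Lemma 5, $F:\mathcal O^m\to H^{m-1}$ is continuous.

**Lemma 6.** *We have*
$$F(u)=\langle q\rangle+c\,\ell_\alpha+i\,(-a\Lambda\theta+b\,\theta_\alpha+r),\qquad a=\frac{\chi}{|z_\alpha|},\quad b=c-\frac{A\gamma}{2|z_\alpha|},\tag{9}$$
*where $a,b,c:\mathcal O^m\to H^m$ and $r:\mathcal O^m\to H^{m-1/2}$ are continuous and real-valued.*

*Proof.* Since $V_\alpha/z_\alpha=q+iV_\alpha\cdot\nu/|z_\alpha|$ and $c_\alpha=\langle q\rangle-q$,
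$$F(u)=\langle q\rangle+cu_\alpha+i\,\frac{V_\alpha\cdot\nu}{|z_\alpha|}.\tag{10}$$
Write $f\equiv g$ if $f-g$ is a continuous function of $u\in\mathcal O^m$ with values in $H^{m-1/2}$. Differentiate (7), multiply by $\tau$, and use first (5) and then (4):
$$2i\tau\bar V_\alpha\equiv\tau H\big(\bar\tau(\gamma_\alpha-i\gamma\theta_\alpha)\big)\equiv H\gamma_\alpha-iH(\gamma\theta_\alpha).$$
The real and imaginary parts are
$$2V_\alpha\cdot\nu\equiv H\gamma_\alpha,\qquad 2V_\alpha\cdot\tau\equiv-H(\gamma\theta_\alpha).$$
Next differentiate (2), written as $\gamma=-2(AV+iR)\cdot\tau$. This produces the Rayleigh–Taylor function:
$$\gamma_\alpha=-2AV_\alpha\cdot\tau-2\chi\theta_\alpha\equiv AH(\gamma\theta_\alpha)-2\chi\theta_\alpha .$$
Apply $H$, using $H^2f=-f+\langle f\rangle$ and (4), to get
$$2V_\alpha\cdot\nu\equiv-A\gamma\theta_\alpha-2\chi\Lambda\theta .$$
Substituting this into (10) proves (9). The continuity of $a,b,c$ follows from Lemma 5. ∎

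## 5. Proof of Theorem 1

Let $u_0\in\mathcal O^m$ correspond to $z_0$. By hypothesis $a(u_0)>0$. By continuity there is a closed ball
$$B=\{u\in H^m_0:\|u-u_0\|_m\le4\delta\}\subset\mathcal O^m,\qquad\delta>0,$$
on which $a>0$, the functions $a,a^{\pm1/2},b,c$ are bounded in $H^m$, $r$ is bounded in $H^{m-1/2}$, and $F$ is bounded in $H^{m-1}$. All constants below are uniform on $B$.

### Step 1. The energy inequality

We need the standard commutator bounds
$$\|[\Lambda,g]f\|_0\le C\|g\|_m\|f\|_0,\qquad\|[\Lambda^m,g]f\|_0\le C\|g\|_m\|f\|_{m-1}.\tag{11}$$
To prove them, note that the $n$th Fourier coefficient of $[\Lambda^s,g]f$ is $\sum_j(|n|^s-|j|^s)\hat g(n-j)\hat f(j)$, and that
$$\big||n|-|j|\big|\le|n-j|,\qquad\big||n|^m-|j|^m\big|\le C\big(|n-j|^m+|n-j|\,|j|^{m-1}\big).$$
Young's convolution inequality gives (11), because $\sum|n\hat g(n)|\le C\|g\|_m$ and $\sum|\hat f(n)|\le C\|f\|_{m-1}$.

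For $w=w_1+iw_2$ define
$$\mathcal A_uw=c\,\partial_\alpha w_1+i(-a\Lambda w_2+b\,\partial_\alpha w_2),\qquad\|w\|_Y^2=\|w_1\|_0^2+\|w_2\|_{-1/2}^2.$$
By (9) and (11), for $u\in B$,
$$\Lambda^mF(u)=\mathcal A_u\Lambda^mu+G(u),\qquad\|G(u)\|_Y\le C,\tag{12}$$
where $G(u)=[\Lambda^m,c]\ell_\alpha+i\big([\Lambda^m,b]\theta_\alpha-[\Lambda^m,a]\Lambda\theta+\Lambda^mr\big)$.

We claim that for $u\in B$, smooth $w$, and $\|f\|_Y<\infty$,
$$(\mathcal A_uw+f,\,w)\le C\big(\|w\|_0^2+\|f\|_Y^2\big).\tag{13}$$
After integration by parts, the terms containing $b$ and $c$ are at most $C\|w\|_0^2$. Put $g=\sqrt a$. By (11), and since multiplication by $1/g$ is bounded on $H^{1/2}$, there is $c_0>0$ such that
$$(a\Lambda w_2,w_2)=\|\Lambda^{1/2}(gw_2)\|_0^2-([\Lambda,g]w_2,gw_2)\ge c_0\|w_2\|_{1/2}^2-C\|w_2\|_0^2.$$
Finally, $(f,w)\le\|w_1\|_0^2+c_0\|w_2\|_{1/2}^2+C\|f\|_Y^2$. This proves (13).

### Step 2. Galerkin approximation

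Let $P_N$ be the projection onto the frequencies $1\le|n|\le N$. Fix $M$ so that $v=P_Mu_0$ satisfies $\|u_0-v\|_m\le\delta$. For $N\ge M$, Peano's theorem gives a solution in the range of $P_N$ of
$$\partial_tu_N=P_NF(u_N),\qquad u_N(0)=P_Nu_0.$$
It can be continued as long as it stays in $B$. During that time, (12) and (13) show that $w=\Lambda^m(u_N-v)$ satisfies
$$\frac12\frac d{dt}\|w\|_0^2=\big(\mathcal A_{u_N}w+\mathcal A_{u_N}\Lambda^mv+G(u_N),\,w\big)\le C_1 .$$
The constant $C_1$ is independent of $N$, because $v$ is a fixed smooth function.

Set $T=\delta^2/C_1$. Since $\|w(0)\|_0\le\delta$, for $t\le T$ we get $\|w\|_0\le2\delta$, and hence $\|u_N-u_0\|_m\le3\delta$. So $u_N$ cannot reach the boundary of $B$ by time $T$. It therefore exists and stays in $B$ on $[0,T]$.

The $u_N$ are bounded in $H^m$, and uniformly Lipschitz in time with values in $H^{m-1}$. Fix $m'\in(3/2,m)$. By Arzelà–Ascoli and interpolation, a subsequence converges in $C([0,T];H^{m'})$ to some $u$. As $B$ is weakly compact, $u(t)\in B$ for every $t$.

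The results of Sections 2–4 hold for every exponent above $3/2$, so $F:\mathcal O^{m'}\to H^{m'-1}$ is continuous. We may thus pass to the limit in the time-integrated equation. This gives $u\in C^1([0,T];H^{m'-1})$ and
$$u_t=F(u)-\langle F(u)\rangle,\qquad u(0)=u_0.\tag{14}$$

### Step 3. Continuity in $H^m$

Now let $w=\Lambda^mu$ and $w^\varepsilon=J_\varepsilon w$. By (12) and (14),
$$\partial_tw^\varepsilon=\mathcal A_uw^\varepsilon+f^\varepsilon,\qquad f^\varepsilon=J_\varepsilon G(u)+[J_\varepsilon,\mathcal A_u]w.$$
Apply Friedrichs' lemma, writing $\Lambda w_2=\partial_\alpha Hw_2$. It shows that $\|f^\varepsilon(t)\|_Y$ is uniformly bounded, and that $f^\varepsilon(t)\to G(u(t))$ in the $Y$ norm for each $t$. By (13), Gronwall's inequality and dominated convergence,
$$\sup_{[0,T]}\|w^\varepsilon-w^\eta\|_0^2\le C\|(J_\varepsilon-J_\eta)w(0)\|_0^2+C\int_0^T\|f^\varepsilon-f^\eta\|_Y^2\,dt\longrightarrow0$$
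as $\varepsilon,\eta\to0$. Hence $u\in C([0,T];H^m)$.

### Step 4. Recovering the curve

Put $y=e^u/\langle e^u\rangle$ and $U=V(u)+c(u)y$. Both lie in $C([0,T];H^m)$. By (14) there is a scalar $\lambda(t)$ such that
$$y_t=(F(u)+\lambda)y=U_\alpha+\lambda y.$$
Taking means and using $\langle y\rangle=1$ gives $\lambda=0$. Therefore
$$z(t)=z_0+\int_0^tU(t')\,dt'$$
satisfies $z_\alpha=y$. So $z(t)$ is a curve associated with $u(t)$ by (8), and $z_t=U=V+cz_\alpha$.

Thus $z$ solves (1)–(3) and lies in $C([0,T];H^{m+1})\cap C^1([0,T];H^m)$. Lemma 5 gives $\varpi\in C([0,T];H^m)$. Since $u(t)\in B$, the curve is embedded and $\sigma>0$.

Finally, suppose that $|\partial_\alpha z_0|$ is constant. By (9), $\ell_N=\operatorname{Re}u_N$ solves the linear ODE $\partial_t\ell_N=P_N(c(u_N)\partial_\alpha\ell_N)$ with zero initial data. So $\ell_N=0$, and in the limit $\ell=0$. ∎

## 6. Proof of Proposition 2

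If $z_0\in H^{k+1}$, apply Theorem 1 with $k+1$ in place of $k$.

Conversely, suppose that a solution lies in $C^1([0,T];H^k)$. At $t=0$ we then have $F(u_0)=z_{t\alpha}/z_\alpha\in H^m$, and $u_0=i\theta$ because the speed is constant.

Assume that $\theta\in H^s$, where $s=m$ or $s=m+\frac12$. Lemma 6 with exponent $s$ gives $a,b\in H^s$ and
$$f:=(b-aH)\theta_\alpha=\operatorname{Im}F(u_0)-r\in H^{s-1/2}.$$
By (4) with exponent $s$,
$$(a^2+b^2)\theta_\alpha=(b+aH)f-a[H,b]\theta_\alpha+a[H,a]H\theta_\alpha\in H^{s-1/2}.$$
Since $a>0$, it follows that $\theta\in H^{s+1/2}$. Applying this twice gives $\theta\in H^{m+1}$, that is, $z_0\in H^{k+1}$.

For the last assertion, note that the flat curve $u=0$ has $\varpi=V=0$ and $\chi=R>0$. By continuity, every sufficiently small real $\theta\in H_0^m\setminus H^{m+1}$ gives, through $u_0=i\theta$, an embedded constant-speed curve in $H^k\setminus H^{k+1}$ with $\sigma>0$. ∎
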